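\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\Bun}{\on{Bun}} \nc{\LS}{\on{LS}} \nc{\Dmod}{\on{D-mod}}
\nc{\QCoh}{\on{QCoh}} \nc{\Coh}{\on{Coh}} \nc{\IndCoh}{\on{IndCoh}}
\nc{\Nilp}{{\on{Nilp}}} \nc{\Rep}{\on{Rep}} \nc{\Loc}{\on{Loc}}
\nc{\Spec}{\on{Spec}} \nc{\Poinc}{\on{Poinc}} \nc{\coeff}{\on{coeff}}
\nc{\dR}{{\on{dR}}} \nc{\red}{{\on{red}}} \nc{\colim}{\on{colim}}
\nc{\CHom}{\mathcal{H}om} \nc{\hn}{\on{hn}} \nc{\ind}{\mathbf{ind}}
\nc{\cG}{{\check G}} \nc{\cg}{{\check{\mathfrak g}}}
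\nc{\calpha}{{\check\alpha}} \nc{\ceta}{{\check\eta}}
\nc{\BA}{{\mathbb A}} \nc{\BG}{{\mathbb G}} \nc{\BL}{{\mathbb L}}
\nc{\BP}{{\mathbb P}} \nc{\BQ}{{\mathbb Q}}
\nc{\bC}{{\mathbf C}} \nc{\bR}{{\mathbf R}}
\nc{\CE}{{\mathcal E}} \nc{\CF}{{\mathcal F}} \nc{\CK}{{\mathcal K}}
\nc{\CM}{{\mathcal M}} \nc{\CN}{{\mathcal N}} \nc{\CO}{{\mathcal O}}
\nc{\CS}{{\mathcal S}} \nc{\CY}{{\mathcal Y}} \nc{\CZ}{{\mathcal Z}}
\nc{\fG}{{\mathfrak G}} \nc{\fM}{{\mathfrak M}}
\nc{\fg}{{\mathfrak g}} \nc{\fn}{{\mathfrak n}} \nc{\fp}{{\mathfrak p}}
\nc{\sotimes}{\overset{!}\otimes}

\begin{document}

\title{The geometric Langlands equivalence over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

The geometric Langlands conjecture (GLC), whose proof was completed by D.~Gaitsgory and S.~Raskin in \cite{GLC5}, concerns one curve $X$ and one reductive group $G$ over an algebraically closed field of characteristic $0$. It says that the Langlands functor
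\begin{equation} \label{e:GLC}
\BL_G:\Dmod(\Bun_G)\to \IndCoh_\Nilp(\LS_\cG)
\end{equation}
is an equivalence.

\medskip

Here we let the curve and the group move. We prove the equivalence over any base scheme of characteristic $0$, for any reductive group scheme over that base. We also show that it is horizontal for the natural connections on its two sides. This gives a spectral description of the category of D-modules on the \emph{total space} of the family of stacks $\Bun_G(X_s)$.

\ssec{What was known before?}

\sssec{}

The functor \eqref{e:GLC} was constructed in \cite{GLC1}, using a square root of the canonical bundle of $X$. If $G$ is split and such a square root exists over the ground field, then the hypothesis that this field is algebraically closed can be dropped, by extension of scalars. The dependence on the square root is discussed in \cite[Appendix C]{BZSV}.

\sssec{}

Families of curves have been studied in the other sheaf theories. In the Betti setting, Nadler and Yun \cite{NY} conjectured that the automorphic categories form a local system over the moduli of curves, and F{\ae}rgeman and Kj{\ae}rsgaard \cite{FK} recently proved this. In the $\ell$-adic setting, Gaitsgory and Raskin \cite{GR} use a curve over a discrete valuation ring to compare the Langlands functors of its two geometric fibers.

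\medskip

We are not aware of an earlier proof of the de Rham equivalence for a non-constant family of curves.

\ssec{What is proved here?} \label{ss:statement}

\sssec{}

Let $S=\Spec(R)$ be an affine scheme over $\BQ$; no finiteness or regularity is assumed. Let $X\to S$ be a smooth proper curve with geometrically connected fibers. Let $G$ be a reductive group scheme over $S$, and let $\cG$ be the quasi-split group scheme over $S$ dual to it.

\sssec{The automorphic side}

The element $2\rho(-1)$ defines a central homomorphism $\mu_2\to G$. Let $\Bun^\omega_G$ be the twist of $\Bun_G(X/S)$ by the $\Bun_{\mu_2}(X/S)$-torsor of square roots of $\omega_{X/S}$. It equals $\Bun_G(X/S)$ if a square root has been chosen, or if $2\rho(-1)=1$.

We write $\Dmod(\Bun^\omega_G/S)$ for the category of D-modules on this stack relative to $S$.

\sssec{The spectral side} \label{sss:spectral}

Let $\LS_\cG\to S$ be the derived stack of $\cG$-bundles on $X$ with a connection relative to $S$. Let
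$$\Coh_\Nilp(\LS_\cG/S)\subset \Coh(\LS_\cG/S)\subset \QCoh(\LS_\cG)$$
be the following full subcategories:

\begin{itemize}
\item $\CM\in \Coh(\LS_\cG/S)$ if $\CM$ is almost perfect (i.e., pseudo-coherent) and has finite Tor-amplitude over $R$;
\item $\CM\in \Coh_\Nilp(\LS_\cG/S)$ if, in addition, the restriction of $\CM$ to every geometric fiber has nilpotent singular support in the sense of \cite{AG}.
\end{itemize}

We define $\IndCoh_\Nilp(\LS_\cG/S)$ as the ind-completion of $\Coh_\Nilp(\LS_\cG/S)$.

\sssec{The twist} \label{sss:twist}

When $G$ is not quasi-split, the spectral side needs a correction. Write $G$ as the twist of a pinned quasi-split group $G_0$ by the $G_{0,\on{ad}}$-torsor $Q$ of pinnings of $G$. Let $Z$ be the center of the simply-connected cover $G_{0,\on{sc}}$ of $G_{0,\on{ad}}$. Let $\fG\to S$ be the $Z$-gerbe of lifts of $Q$ to $G_{0,\on{sc}}$. For a character $\alpha$ of $Z$, the Brauer class $\alpha(\fG)$ is that of the corresponding Tits algebra \cite{Ti}.

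\medskip

The degree of a $\cG_{\on{ad}}$-bundle is a character of $Z$. Thus, \'etale-locally on $S$, the stack $\LS_\cG$ is a disjoint union of substacks $\LS_{\cG,\alpha}$. Let
$$\IndCoh_\Nilp(\LS_\cG/S)_\fG\subset \IndCoh_\Nilp(\LS_\cG/S)\underset{R}\otimes \QCoh(\fG)$$
be the direct summand on which the inertia group $Z$ of $\fG$ acts by $\alpha^{-1}$ over $\LS_{\cG,\alpha}$. If $G=G_0$, this is just $\IndCoh_\Nilp(\LS_\cG/S)$.

\begin{thm} \label{t:main}
For all $(S,X,G)$ as above there is a canonical equivalence
$$\BL_{G,S}:\Dmod(\Bun^\omega_G/S)\overset{\sim}\to \IndCoh_\Nilp(\LS_\cG/S)_\fG.$$
It has the following properties.

\smallskip

\noindent{\em(a)} The Hecke action on the left-hand side factors through $\QCoh(\LS_\cG)$, and $\BL_{G,S}$ is $\QCoh(\LS_\cG)$-linear.

\smallskip

\noindent{\em(b)} Both categories and the functor commute with arbitrary base change $S'\to S$. Over an algebraically closed field, the functor is \eqref{e:GLC}.

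\smallskip

\noindent{\em(c)} Both categories and the functor depend only on $S$ and on the restriction of $(X,G)$ to $S_\red$.
\end{thm}

By (b), the equivalence glues over any scheme or algebraic stack of characteristic $0$, for instance over the moduli stack of curves.

\sssec{} \label{sss:crystal}

Point (c) says that $\BL_{G,S}$ is an equivalence of crystals of categories. Suppose that $S$ is smooth over a field $k$, and let $S_\dR$ be its de Rham prestack over $k$. Set
$$\IndCoh_\Nilp(\LS_\cG/S_\dR)_\fG:=\lim_{S'\to S_\dR}\IndCoh_\Nilp(\LS_\cG/S')_\fG,$$
where $S'$ runs over affine schemes of finite type over $k$. Its objects are ind-coherent sheaves with a flat connection along the \emph{isomonodromy foliation}, i.e., along the non-abelian Gauss-Manin connection of \cite{Si}.

\begin{cor} \label{c:total}
For $S$ smooth over $k$, the category of all D-modules on the smooth $k$-stack $\Bun_G^\omega$ is canonically equivalent to $\IndCoh_\Nilp(\LS_\cG/S_\dR)_\fG$.
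\end{cor}

\sssec{}

We also obtain a relative form of the multiplicity one theorem. For a section $\sigma:S\to \LS_\cG$, the category of Hecke eigensheaves is
$$\on{Hecke}_\sigma:=\Dmod(\Bun^\omega_G/S)\underset{\QCoh(\LS_\cG)}\otimes \QCoh(S).$$

\begin{cor} \label{c:eigen}
Suppose that $\sigma$ has degree $\alpha$ and is irreducible on every geometric fiber.

\smallskip

\noindent{\em(a)} The category $\on{Hecke}_\sigma$ is equivalent to the part of $\QCoh(\fG)$ on which $Z$ acts by $\alpha^{-1}$. In particular, over a field $k$, the eigensheaf attached to $\sigma_{\bar k}$ has a $k$-form if and only if $\alpha(\fG)=0$ in $\on{Br}(k)$.

\smallskip

\noindent{\em(b)} Suppose that $S$ is smooth over $k$, that $G$ is constant and split, and that $\sigma$ comes from a local system on the total space of $X$. Then the category of Hecke eigen-D-modules for $\sigma$ on the total space of $\Bun^\omega_G$ is equivalent to $\Dmod(S)$.
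\end{cor}

In Sect.~\ref{sss:example} we give an example with $G=SU_2$ in which $\on{Hecke}_\sigma$ is the category of modules over the quaternions. So the twist by $\fG$ cannot be omitted.

\ssec{Why is it not enough to look at the fibers?}

\sssec{}

An $R$-linear functor can be an equivalence on every geometric fiber without being an equivalence. For $R=k[t]$, an example is tensoring by
$$k[t^{\pm1}]\oplus (k[t^{\pm 1}]/k[t])[-1].$$
This cannot happen for functors between compactly generated categories that preserve compactness. Accordingly, most of the work goes into finiteness statements that are uniform over the base.

\sssec{}

There are three of them.

\begin{itemize}

\item The relative automorphic category is compactly generated, and the vacuum Poincar\'e objects of the fibers come from one compact object (Sect.~\ref{s:compact}). For this we run the truncation argument of Drinfeld and Gaitsgory \cite{DG2} in families. An $\ell$-adic analog of the statement about the Poincar\'e object is proved in \cite{GR}.

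\smallskip

\item The coarse Langlands functor takes compact objects to coherent ones (Proposition~\ref{p:coherent}). Using a Koszul complex in the derived Satake category, we exhibit each cohomology sheaf of the image as a direct summand of a cohomology sheaf of a perfect complex. No Eisenstein series are needed.

\smallskip

\item Mapping complexes in $\Coh_\Nilp(\LS_\cG/S)$ commute with passage to fibers (Proposition~\ref{p:base change}). Over a non-reduced base this fails for general families of coherent sheaves. Here it holds because of a bound that comes from the automorphic side.

\end{itemize}

\sssec{}

The theorem of \cite{GLC5} is used as a black box on geometric fibers. Testing statements in geometric Langlands on field-valued points is a technique from \cite[Sect.~21.4]{AGKRRV} and \cite[Sect.~5]{GLC1}, where the points are those of $\LS_\cG$. The twist by $\fG$ is an analog, along the base, of the twists along the curve in \cite[Sect.~8]{GLC5}.

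\ssec{What is left open?}

We do not treat singular fibers or residue fields of positive characteristic.

\medskip

One would also like to allow any reductive group scheme over $X$, and not only those coming from $S$. We do not prove this. Outer forms along the curve are out of reach of our method, because \cite{GLC5} does not cover their geometric fibers. Inner forms along the curve would require a relative version of \cite[Sect.~8]{GLC5}. For the same reason, if $2\rho(-1)\neq 1$ and $\omega_{X/S}$ has no square root, our theorem describes D-modules on the untwisted stack $\Bun_G(X/S)$ only \'etale-locally on $S$.

\ssec{Contents}

\sssec{}

Sect.~\ref{s:input} lists what we need over an algebraically closed field. Sect.~\ref{s:setup} sets up the relative categories. Sect.~\ref{s:compact} produces compact objects on the automorphic side. Sect.~\ref{s:coarse} constructs the spectral action and the coarse functor. Sect.~\ref{s:proof} proves Theorem~\ref{t:main} for pinned groups. Sect.~\ref{s:inner} treats general groups and deduces the corollaries.

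\sssec{Conventions}

We use DG categories and derived algebraic geometry as in \cite{GRo2}. All tensor products are derived. We write $\bC^c$ for the compact objects of $\bC$, and $\CHom$ for mapping complexes. Simple coroots of $G$ are denoted $\alpha_i$ and simple roots $\calpha_i$.

\section{The input over an algebraically closed field} \label{s:input}

In this section $X$ and $G$ are defined over an algebraically closed field of characteristic $0$. We fix $\omega_X^{1/2}$. It provides a square root of the determinant line bundle, and so identifies the half-twisted D-modules of \cite{GLC5} with ordinary ones (see \cite[Sect.~1.1.5]{GLC1}). We use ordinary D-modules throughout.

\ssec{The equivalence}

\sssec{} \label{sss:action field}

The symmetric monoidal functor
$$\Loc:\Rep(\cG)_{\on{Ran}}\to \QCoh(\LS_\cG)$$
has a fully faithful right adjoint (\cite[Proposition 1.1.4]{GLC4}). The Hecke action of $\Rep(\cG)_{\on{Ran}}$ on $\Dmod(\Bun_G)$ factors through $\Loc$ (\cite[Corollary 4.5.5]{Ga2}). We denote all these actions by $\star$.

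\sssec{}

Let $\Poinc\in \Dmod(\Bun_G)$ be the vacuum Poincar\'e object, and consider the functor
$$\Phi:\QCoh(\LS_\cG)\to \Dmod(\Bun_G),\quad \CM\mapsto \CM\star \Poinc.$$
Its right adjoint $\Lambda$ is the \emph{coarse} Langlands functor of \cite[Sect.~1.4]{GLC1}. It is the composition of $\BL_G$ with the projection $\IndCoh_\Nilp(\LS_\cG)\to \QCoh(\LS_\cG)$.

This projection has a fully faithful left adjoint, and $\IndCoh_\Nilp(\LS_\cG)$ is compactly generated by $\Coh_\Nilp(\LS_\cG)$ (\cite[Sect.~11.1]{AG}). So the main theorem of \cite{GLC5} gives:

\begin{thm} \label{t:field}
The functor $\Phi$ is fully faithful. The functor $\Lambda$ restricts to an equivalence
$$\Dmod(\Bun_G)^c\to \Coh_\Nilp(\LS_\cG),$$
whose ind-extension is $\BL_G$.
\end{thm}

\begin{cor} \label{c:bounded}
For $\CN,\CM\in \Coh_\Nilp(\LS_\cG)$, the complex $\CHom(\CN,\CM)$ is bounded.
\end{cor}

\begin{proof}
We have to bound $\CHom(\CF',\CF)$ for compact D-modules $\CF',\CF$. By \cite{DG2} we may assume that $\CF'=j_!(\ind(\CE))$, where $j:U\to \Bun_G$ is a quasi-compact open substack and $\ind(\CE)$ is induced from a perfect complex on $U$. Then $\CHom(\CF',\CF)=\Gamma(U,\CE^\vee\otimes \CF|_U)$. The object $\CF|_U$ is compact, hence bounded, and $U$ has finite cohomological dimension (\cite[Theorem 1.4.2]{DG1}).
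\end{proof}

\ssec{A Koszul complex in the Satake category} \label{ss:Koszul}

\sssec{}

The derived Satake equivalence (\cite{BF}, \cite[Sect.~12]{AG}) identifies the locally compact objects of the spherical Hecke category $\on{Sph}_G$ with perfect $\cG$-equivariant modules over $\on{Sym}(\cg[-2])$. The Satake sheaf $\CS_V$ of a representation $V$ corresponds to the free module on $V$.

Let $\CK\in \on{Sph}_G$ correspond to the augmentation module. By the Koszul resolution, there is a finite filtration
\begin{equation} \label{e:Koszul}
\delta_1=\CK_0\to \CK_1\to \dots\to \CK_{\dim(\cg)}=\CK,\qquad \CK_i/\CK_{i-1}\simeq \CS_{\wedge^i\cg}[-i],
\end{equation}
where $\delta_1$ is the monoidal unit. The formation of $\CK$ commutes with extension of the ground field.

\sssec{} \label{sss:tempered}

The augmentation module is supported at the origin. Hence, by the definition of the tempered subcategory (\cite[Sect.~12.8]{AG}), the object $\CK\star_x\CF$ is tempered for every $x\in X$ and $\CF\in \Dmod(\Bun_G)$.

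The functor $\Lambda$ factors through the right adjoint of the inclusion of the tempered subcategory, and GLC implies that it is an equivalence on that subcategory (\cite[Sect.~5]{GLC1}; see also \cite[Theorem B]{FR}). So the tempered subcategory is the essential image of $\Phi$. In particular:

\begin{itemize}
\item For every $\CF$, the counit $\Phi\Lambda(\CK\star_x\CF)\to \CK\star_x\CF$ is an isomorphism.
\end{itemize}

\ssec{The center} \label{ss:center}

Let $Z$ be the center of $G_{\on{sc}}$. It acts by automorphisms of every $G$-bundle, and so of the identity functor of $\Dmod(\Bun_G)$. We will use:

\begin{itemize}
\item For $\alpha\in Z^\vee$, the group $Z$ acts by $\alpha$ on the summand $\CO_{\LS_{\cG,\alpha}}\star \Dmod(\Bun_G)$.
\end{itemize}

For $G=G_{\on{sc}}$ this is \cite[Theorem 5.1.5]{GLC5}. In general, by \cite[Theorem 2.3.5]{GLC5}, the summand in question is generated under the Hecke action by !-direct images from the corresponding summand for $G_{\on{sc}}$. Both the direct image and the Hecke functors commute with $Z$.

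\section{The two sides over a base} \label{s:setup}

\ssec{Linear categories}

\sssec{}

Let $\bC$ be an $R$-linear cocomplete DG category. For a geometric point $s:\Spec(K)\to \Spec(R)$, write $\bC_s:=\bC\otimes_RK$, and let $\CF_s\in \bC_s$ be the image of $\CF\in \bC$.

\begin{lem} \label{l:fibers}
Let $R$ be Noetherian. If $\CF_s=0$ for all geometric points $s$, then $\CF=0$.
\end{lem}

\begin{proof}
Otherwise, choose an ideal $I$ maximal among those with $\CF\otimes_RR/I\neq 0$. The module $R/I$ is filtered by modules $R/\fp$ with $\fp\supset I$ prime, so $I$ is prime. By maximality, every $f\notin I$ acts invertibly on $\CF\otimes_RR/I$. Hence this object equals $\CF\otimes_R\kappa(I)$, where $\kappa(I)$ is the residue field. The latter is a retract of $\CF\otimes_R\overline{\kappa(I)}=0$, a contradiction.
\end{proof}

\sssec{} \label{sss:formal}

We will use two general facts.

\begin{enumerate}
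\item[(i)] Suppose that a continuous $R$-linear functor has a left adjoint, or a continuous right adjoint. Then the adjoint is $R$-linear, so the adjunction survives any base change. The same holds for linearity over any rigid monoidal category (\cite[Vol.~I, Chapter 1, Sect.~9]{GRo2}).

\smallskip

\item[(ii)] Linear categories satisfy \'etale descent, and compact generation is an \'etale-local property (\cite[Theorems 5.4 and 6.1]{Lu}).
\end{enumerate}

It follows that the existence of a left adjoint, or of a continuous right adjoint, is an \'etale-local property. In particular, so is the compactness of an object.

\ssec{Bases}

\sssec{}

Fix a genus $g$ and a based root datum, and let $\on{Out}$ be the automorphism group of the latter. Consider the smooth algebraic stack over $\BQ$
$$\fM:=\fM_g\times B\!\on{Out}.$$
A map $S\to \fM$ gives a curve $X\to S$ and a group scheme $G\to S$, obtained by twisting the split group by pinned automorphisms. We call such $G$ \emph{pinned}; it comes with subgroups $B=TN$. Until Sect.~\ref{s:inner}, all groups are pinned.

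\sssec{}

A \emph{base} is an affine $\BQ$-scheme $S=\Spec(R)$ with a map $S\to \fM_\dR$, that is, with a pair $(X,G)$ over $S_\red$. All our constructions will be functorial in the base. This is what gives Theorem~\ref{t:main}(c).

Until Sect.~\ref{ss:non-Noetherian}, bases are assumed Noetherian.

\sssec{The atlas} \label{sss:atlas}

The object $\CK$ over $\overline\BQ$ is a finite extension of objects defined over $\BQ$. So it is defined, together with the filtration \eqref{e:Koszul}, over a number field $k_0$.

Choose a smooth affine $k_0$-scheme $S_0$ and a smooth surjection $S_0\to \fM$ such that:

\begin{itemize}
\item The $\on{Out}$-torsor is trivialized over $S_0$, so that $G$ is constant and split;
\item The bundle $\omega_{X/S_0}$ has a square root, which we fix;
\item There is a section $x:S_0\to X$ with a formal coordinate, which we also fix.
\end{itemize}

For $g=0$ we take $S_0=\Spec(k_0)$ and $X=\BP^1$.

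For any base $S$, the map $S_\red\to \fM$ lifts to $S_0$ \'etale-locally, and the lift extends over the nilpotents because $S_0$ is smooth. Thus \emph{every base maps to $S_0$ \'etale-locally}.

\ssec{The automorphic category}

\sssec{} \label{sss:crystals}

For a base $S$ and an algebraic stack $\CY$ over $S_\red$, set
$$\CY_{\dR/S}:=\CY_\dR\underset{S_\dR}\times S,\qquad \Dmod(\CY/S):=\QCoh(\CY_{\dR/S}).$$
This category commutes with base change. If $\CY$ is the restriction of a smooth stack over $S$, it is the usual category of relative D-modules on that stack.

\medskip

If $S$ is smooth over $\BQ$, then $S_\dR$ is 1-affine (\cite[Theorem 2.6.3]{Ga1}). Hence, for any affine $S'\to S_\dR$,
\begin{equation} \label{e:abs to rel}
\Dmod(\CY/S')\simeq \Dmod(\CY)\underset{\Dmod(S)}\otimes \QCoh(S').
\end{equation}
Consider a construction with ordinary D-modules, made over all smooth $S\to \fM$, that is $\Dmod(S)$-linear and commutes with !-pullback in $S$. By \eqref{e:abs to rel} and descent, it defines a construction over all bases.

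\sssec{}

Twisting $G$ and $N$ by the $T_{\on{ad}}$-torsor $\rho(\omega_X)$ gives group schemes $N^\omega\subset G^\omega$ on $X$. Then $\Bun^\omega_G$ is the stack of $G^\omega$-torsors. Let $\Bun_N^\omega$ be the stack of $N^\omega$-torsors. A square root of $\omega_X$ lifts $\rho(\omega_X)$ to $T$, and identifies these stacks with the stacks $\Bun_G$ and $\Bun_{N,\rho(\omega_X)}$ of \cite{GLC5}. Put
$$\bC_S:=\Dmod(\Bun_G^\omega/S).$$

\ssec{The stack of local systems} \label{ss:LS}

\sssec{}

The $\on{Out}$-torsor extends uniquely from $S_\red$ to $S$, and so defines $\cG$ over $S$. Put
$$Y_S:=\mathbf{Maps}_S(X_{\dR/S},B\cG).$$
This is the stack denoted $\LS_\cG$ in the introduction.

\medskip

Its relative tangent complex at $\sigma$ is the de Rham cohomology of $\cg_\sigma[1]$, so it is quasi-smooth over $S$. Over $S_0$, the map $Y_{S_0}\to \Bun_\cG$ is affine and of finite type, and only finitely many Harder-Narasimhan types carry a connection (cf. \cite[Sect.~10]{AG}). So $Y_{S_0}$ is a quotient of a quasi-projective derived scheme by a linear action of an affine algebraic group.

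By \cite{BFN} and Sect.~\ref{sss:formal}, for every base $S$ the category $\QCoh(Y_S)$ is compactly generated, and its compact objects are the perfect complexes. In particular, it is rigid.

\sssec{} \label{sss:almost}

The subcategories $\Coh_\Nilp(Y_S/S)\subset \Coh(Y_S/S)$ are defined as in Sect.~\ref{sss:spectral}. They are thick, and stable under base change and under tensoring by perfect complexes. Membership in them is \'etale-local on $S$.

If $\CN$ is almost perfect, then $\CHom(\CN,-)$ commutes with filtered colimits of objects that are uniformly bounded below. On an affine scheme this holds by definition, and it follows for $Y_S$ by descent from an affine atlas.

\ssec{The Hecke action}

\sssec{}

Let $\bR_S$ be the relative version of $\Rep(\cG)_{\on{Ran}}$ (see \cite[Sect.~11.1]{AGKRRV}). It is the colimit, over the twisted arrow category of finite sets $I\to J$, of the categories
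$$\Rep(\cG)^{\otimes I}\otimes \Dmod(X^J/S),$$
where all products are taken over $S$. The transition functors are given by tensor product of representations and by direct image along the proper maps $X^{J}\to X^{J'}$.

The symmetric monoidal functor
$$\Loc_S:\bR_S\to \QCoh(Y_S)$$
sends $V\otimes \CM$ to the de Rham direct image along $X^J$ of $\CE_V\otimes \CM$, where $\CE_V$ is the tautological local system.

\sssec{}

The category $\bR_S$ acts on $\bC_S$ by the usual Hecke kernels (cf. \cite{NY,FK,GR} for families in the other sheaf theories). Let us recall why the construction applies. By Sect.~\ref{sss:crystals}, we may take $S$ smooth over $\BQ$.

The kernel attached to a representation of $\cG^J$ is, up to a shift, a D-module on the Beilinson-Drinfeld Grassmannian over $X^J$. It is the intermediate extension from the locus of distinct points. The fusion and convolution constraints are isomorphisms between such D-modules, so they can be constructed \'etale-locally on $X^J$. Locally the family is $\BA^1\times S$, and we pull them back from the geometric Satake equivalence \cite{MV} for $\BA^1$. They are independent of the coordinate, since this is so on the fibers.

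\medskip

Here the Satake category is taken over $\BQ$, with de Rham cohomology as the fiber functor; the weight functors show that its Tannakian group is split. The construction is equivariant for $\on{Aut}(G)$, which acts on $\cG$ through $\on{Out}$ and preserves a pinning (see \cite{Zh}). So it applies to twisted forms of $G$ as well.

\section{Compact objects in families} \label{s:compact}

In Sects.~\ref{ss:trunc} and \ref{ss:proof trunc} we work over $S_0$, and write $\Bun_G=\Bun_G(X/S_0)\simeq \Bun_G^\omega$. We consider ordinary D-modules on total spaces. A functor is called \emph{linear} if it commutes with the action of $\Dmod(S_0)$.

\ssec{Extension by zero} \label{ss:trunc}

\sssec{} \label{sss:HN}

Let $E$ be a $G$-bundle on a geometric fiber. Its Harder-Narasimhan type $\hn(E)$ is a dominant rational coweight. We write $\mu\leq \lambda$ if $\lambda-\mu$ is a non-negative rational combination of simple coroots. The following facts are standard in characteristic $0$ (see \cite{Sch}, \cite[Sect.~7]{DG2}):

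\begin{itemize}
\item The Harder-Narasimhan slopes of an associated bundle $V_E$ are the numbers $\langle \hn(E),\ceta\rangle$, where $\ceta$ runs over the weights of $V$;
\item The degree of any reduction of $E$ to a standard parabolic, viewed as a rational coweight central in the Levi, is $\leq \hn(E)$.
\end{itemize}

By the first fact, $\hn(E)\leq \lambda$ if and only if, for all dominant $\ceta$, the slopes of $V^\ceta_E$ are at most $\langle\lambda,\ceta\rangle$; finitely many $\ceta$ suffice. So this condition defines a quasi-compact open substack $U_\lambda\subset \Bun_G$.

\medskip

Put $g':=\max(0,2g-2)$. Call a rational coweight $\theta$ \emph{large} if $\langle\theta,\calpha_i\rangle\geq g'$ for all $i$. The next statement is a relative form of \cite[Theorem 9.1.2]{DG2}. The additional point is linearity.

\begin{prop} \label{p:trunc}
For $\theta$ large, the restriction functor $j^*:\Dmod(\Bun_G)\to \Dmod(U_\theta)$ has a left adjoint $j_!$, and $j_!$ is linear.
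\end{prop}

\begin{cor} \label{c:comp gen}
For every base $S$, the category $\bC_S$ is compactly generated.
\end{cor}

\begin{proof}
By Sects.~\ref{sss:formal} and \ref{sss:atlas}, we may take $S=S_0$. The forgetful functor $\Dmod(U_\theta/S_0)\to \QCoh(U_\theta)$ is continuous and conservative, and has a left adjoint $\ind$. So the objects $\ind(\CE)$, with $\CE$ perfect, are compact generators of $\Dmod(U_\theta/S_0)$.

By linearity and \eqref{e:abs to rel}, the adjunction $(j_!,j^*)$ passes to relative D-modules. Since the substacks $U_\theta$ cover $\Bun_G$, the objects $j_!(\ind(\CE))$ are compact generators of $\bC_{S_0}$.
\end{proof}

\ssec{Proof of Proposition \ref{p:trunc}} \label{ss:proof trunc}

\sssec{}

Let $\lambda$ be a dominant rational coweight, and let $P$ be a standard parabolic with Levi quotient $M$. Let $\Bun_P^{[\lambda]}\subset \Bun_P$ be the open and closed substack on which every character $\ceta$ of $M$ gives a line bundle of degree $\langle \lambda,\ceta\rangle$.

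\begin{lem} \label{l:proper}
The map $\Bun_P^{[\lambda]}\underset{\Bun_G}\times U_\lambda\to U_\lambda$ is schematic and proper.
\end{lem}

\begin{proof}
Choose a dominant character $\ceta$ of $M$ that embeds $G/P$ into $\BP(V^\ceta)$. Let $E$ be a family of bundles in $U_\lambda$. Consider the relative Quot scheme of subsheaves of $V_E^\ceta$ of rank $1$ and degree $\langle\lambda,\ceta\rangle$; it is proper.

On a geometric fiber, the slopes of $V_E^\ceta$ are at most $\langle\lambda,\ceta\rangle$, so each such subsheaf is saturated. Thus the Quot scheme parameterizes line subbundles. Reductions to $P$ are singled out by the closed condition that the corresponding section of $\BP(V_E^\ceta)$ lands in $E/P$. Fixing the degrees for the other characters of $M$ is an open and closed condition.
\end{proof}

\sssec{}

Now let $\lambda$ be a Harder-Narasimhan type. Let $P$ be the parabolic whose Levi $M$ has the set of simple roots
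$$I_M:=\{i\,|\,\langle\lambda,\calpha_i\rangle\leq g'\}.$$
Let $V_\lambda\subset \Bun_M$ be the open substack of $M$-bundles of type $\lambda'\leq_M\lambda$, where $\leq_M$ is the order defined by the coroots of $M$. Put
$$\CZ_\lambda:=\Bun_P\underset{\Bun_M}\times V_\lambda,\qquad W_\lambda:=\Bun_{P^-}\underset{\Bun_M}\times V_\lambda.$$

Let $E\in V_\lambda$ have type $\lambda'$. For $i\notin I_M$ we have $\langle \lambda',\calpha_i\rangle\geq \langle\lambda,\calpha_i\rangle>g'$. So $\lambda'$ is dominant for $G$, and all slopes of $\fn(P)_E$ exceed $g'$. Therefore
\begin{equation} \label{e:vanishing}
H^1(X_s,\fn(P)_E)=0\quad\text{and}\quad H^0(X_s,\fn(P^-)_E)=0.
\end{equation}

\sssec{} \label{sss:geometry}

The stacks just introduced are smooth over $S_0$, and \eqref{e:vanishing} has the following consequences.

\medskip

\noindent(1) The map $V_\lambda\to \CZ_\lambda$ is smooth and surjective, and the map $f:W_\lambda\to \Bun_G$ is smooth. Both have relative dimension $\dim H^0(X_s,\fn(P)_E)$. In particular, the $G$-bundle underlying a point of $\CZ_\lambda$ over $E$ has type $\lambda'$.

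\medskip

\noindent(2) The projection $\pi:W_\lambda\to V_\lambda$ is a tower of affine space bundles. Conjugation by a suitable central cocharacter of $M$ extends to an action of the monoid $\BA^1$, which contracts $W_\lambda$ onto the section $V_\lambda$. The map $f$ factors through $W_\lambda/\BG_m$. Hence it lands in the open substack $U_\lambda$, because $V_\lambda$ does.

\medskip

\noindent(3) The map $i:\CZ_\lambda\to U_\lambda$ is a closed embedding.

Indeed, take a point of $\Bun_P^{[\lambda]}\times_{\Bun_G}U_\lambda$, and let $\mu$ be the type of the induced $M$-bundle. Its Harder-Narasimhan reduction gives a parabolic reduction of the $G$-bundle of degree $\mu$, so $\mu\leq\lambda$. The characters of $M$ vanish on $\lambda-\mu$, so $\mu\leq_M\lambda$. Thus this fiber product equals $\CZ_\lambda$, and $i$ is proper by Lemma~\ref{l:proper}. It is unramified by the second equality in \eqref{e:vanishing}. Its geometric fibers have at most one point, since the $P$-reduction is induced by the Harder-Narasimhan reduction.

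\medskip

\noindent(4) The section $V_\lambda$ is open in $f^{-1}(\CZ_\lambda)$. Indeed, by (1) it is a closed embedding between stacks that are smooth over $\CZ_\lambda$ of the same dimension.

\sssec{}

Properties (1)--(4) say that $\CZ_\lambda$ is \emph{contractive} in the sense of \cite[Sect.~5]{DG2}. The results of {\it loc.~cit.} concern general algebraic stacks,\footnote{They are stated over an algebraically closed field. This is harmless, since the existence and the linearity of an adjoint can be checked after extending scalars to $\overline\BQ$.} and they yield two things. First, $\CZ_\lambda$ is \emph{truncative}, so that $i_*$ has a left adjoint $i^*$. Second, by the contraction principle, for $\CF\in \Dmod(\Bun_G)$ the pullback of $i^*(\CF|_{U_\lambda})$ to $V_\lambda$ is a shift of
$$\phi_\lambda(\CF):=\pi_*f^!(\CF).$$

Thus $\phi_\lambda(\CF)=0$ if and only if $\CF$ is left orthogonal to all *-direct images from $\CZ_\lambda$. The functor $\phi_\lambda$ is linear, by the projection formula.

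\sssec{}

We claim that the complement of $U_\theta$ is the union of the $\CZ_\lambda$ with $\lambda\not\leq\theta$.

The stratum of type $\lambda$ is contained in $\CZ_\lambda$. So it suffices to show that $\lambda'\leq_M\lambda$ and $\lambda'\leq \theta$ imply $\lambda\leq\theta$. Under these assumptions $\theta-\lambda=\sum a_l\alpha_l$, with $a_l\geq 0$ for $l\notin I_M$. For $i\in I_M$ we get
$$\Big\langle \sum_{l\in I_M}a_l\alpha_l,\calpha_i\Big\rangle\geq \langle\theta-\lambda,\calpha_i\rangle\geq g'-g'=0.$$
The inverse of the Cartan matrix of $M$ has non-negative entries, so $a_l\geq 0$ for $l\in I_M$ as well.

\sssec{}

A finite union of truncative substacks is truncative. Further, if the complement of an open substack is truncative inside every quasi-compact open, then restriction to this open substack has a left adjoint (\cite[Sects.~3.7 and 4.1]{DG2}). Hence $j_!$ exists. It is fully faithful, and its essential image is the left orthogonal of $\ker(j^*)$. We claim that
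\begin{equation} \label{e:image}
\on{Im}(j_!)=\bigcap_{\lambda\not\leq\theta}\ker(\phi_\lambda).
\end{equation}

The inclusion $\subset$ holds because these $\CZ_\lambda$ do not meet $U_\theta$. Conversely, let $\CF'\in \ker(j^*)$. It is the limit of the *-extensions of its restrictions to quasi-compact open unions of strata. Each of these has a finite filtration by *-direct images from strata of types $\lambda\not\leq\theta$, and hence from the $\CZ_\lambda$. So the right-hand side of \eqref{e:image} is left orthogonal to $\CF'$.

\medskip

By \eqref{e:image}, $\on{Im}(j_!)$ is stable under $\Dmod(S_0)$. For $\CM\in \Dmod(S_0)$, the canonical map $j_!(\CM\otimes \CF)\to \CM\otimes j_!(\CF)$ is therefore a map between objects of $\on{Im}(j_!)$. It is an isomorphism over $U_\theta$, so it is an isomorphism.

\qed[Proposition \ref{p:trunc}]

\ssec{The vacuum Poincar\'e object}

\sssec{}

Consider the maps
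$$\fp:\Bun_N^\omega\to \Bun_G^\omega,\qquad \chi:\Bun_N^\omega\to \BA^1,\qquad \on{pr}:\Bun_N^\omega\to S.$$
Here $\chi$ is given by the homomorphism $N^\omega\to \omega_X$ coming from the pinning, followed by the trace on $H^1(X,\omega_X)$. The map $\on{pr}$ is a tower of torsors for vector group-stacks, so $\on{pr}_*$ is continuous and satisfies base change. By Sect.~\ref{sss:crystals}, for every base $S$ we obtain a functor
$$\coeff_S:\bC_S\to \QCoh(S),\qquad \CF\mapsto \on{pr}_*\big(\fp^!(\CF)\sotimes \chi^!(\mathbb D(\exp))\big),$$
where $\mathbb D$ is Verdier duality. On a geometric fiber it is corepresented by $\Poinc=\fp_!\chi^*(\exp)$.

\begin{prop} \label{p:Poinc}
The functor $\coeff_S$ has a left adjoint.
\end{prop}

Let $\Poinc_S\in \bC_S$ be the value of this adjoint on $\CO_S$. It is compact, since $\coeff_S$ is continuous. By Sect.~\ref{sss:formal}(i), it commutes with base change. In particular, its geometric fibers are the objects $\Poinc$.

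\sssec{Proof of Proposition \ref{p:Poinc}}

It suffices to treat $S=S_0$, and to find a linear left adjoint at the level of ordinary D-modules. If $g=0$, then $S_0$ is a point, and $\fp_!\chi^*(\exp)$ exists because $\chi^*(\exp)$ is holonomic.

\medskip

Let $g\geq 1$. Then $\theta:=(g-1)\cdot 2\rho$ is large. A $B$-bundle of degree $\theta$ degenerates to its associated $T$-bundle, which has type $\theta$. So $\Bun_B^{[\theta]}$ maps to $U_\theta$. Following \cite[Sect.~6]{GLC5}, factor $\fp$ as
$$\Bun_N^\omega\to \Bun_N^\omega/T\overset{q}\to U_\theta\overset{j}\to \Bun_G.$$
The stack $\Bun_N^\omega/T$ is closed in $\Bun_B^{[\theta]}$, being the preimage of the closed substack $S_0\times BT\subset \Bun_T$ given by $\rho(\omega_X)$. So $q$ is proper by Lemma~\ref{l:proper}.

\medskip

Let $r$ be the semi-simple rank of $G$. The map $\chi$ is the sum of the coordinates of a $T$-equivariant map to $\BA^r$. This gives a map
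$$\overline\chi:\Bun_N^\omega/T\to S_0\times \BA^r/T,$$
which is again a tower of torsors for vector group-stacks. Let $a:\BA^r\to \BA^r/T$ be the projection. By base change,
$$\coeff\simeq (\on{Id}_{\Dmod(S_0)}\otimes h)\circ \overline\chi_*\circ q^!\circ j^*,$$
where $h:\Dmod(\BA^r/T)\to \on{Vect}$ is the continuous functor corepresented by the holonomic object $a_!(\on{sum}^*(\exp))$.

Each of the four factors has a linear left adjoint. These are $\on{Id}\otimes h^L$, the pullback along the smooth map $\overline\chi$, the direct image along the proper map $q$, and the functor $j_!$ of Proposition~\ref{p:trunc}.

\qed[Proposition \ref{p:Poinc}]

\section{The coarse Langlands functor} \label{s:coarse}

\ssec{The spectral action}

\begin{prop} \label{p:action}
For every base $S$, the functor $\Loc_S$ has a continuous fully faithful right adjoint, and the action of $\bR_S$ on $\bC_S$ factors uniquely through $\QCoh(Y_S)$.
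\end{prop}

\begin{proof}
First let $S=S_0$. The transition functors in the colimit defining $\bR_S$ preserve compactness. So $\bR_S$ is compactly generated by the objects $V\otimes \ind(\CE)$, with $V$ finite-dimensional and $\CE$ perfect on $X^J$. The functor $\Loc_S$ sends such an object to the quasi-coherent direct image of a perfect complex along the smooth proper map $X^J\times_SY_S\to Y_S$. This is perfect. Hence the right adjoint $\Loc_S^R$ is continuous.

By Sect.~\ref{sss:formal}, the same is true for every base, and $\Loc_S^R$ commutes with base change. The counit $\Loc_S\circ\Loc_S^R\to \on{Id}$ is an isomorphism on geometric fibers by Sect.~\ref{sss:action field}. So it is an isomorphism by Lemma~\ref{l:fibers}.

\medskip

Thus $\QCoh(Y_S)$ is the quotient of $\bR_S$ by the monoidal ideal $\ker(\Loc_S)$, and we must show that this ideal acts by zero. Let $A\in \ker(\Loc_S)$ and $\CF\in \bC_S$. Then $(A\star\CF)_s=A_s\star\CF_s$ vanishes for every $s$, by Sect.~\ref{sss:action field}. So $A\star \CF=0$ by Lemma~\ref{l:fibers}.
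\end{proof}

By uniqueness, the resulting actions are functorial in the base.

\ssec{The functor}

\sssec{}

Define
$$\Phi_S:\QCoh(Y_S)\to \bC_S,\qquad \CM\mapsto \CM\star \Poinc_S.$$
Perfect complexes are dualizable, so their action preserves compactness. Hence $\Phi_S$ preserves compactness, and its right adjoint
$$\Lambda_S:\bC_S\to \QCoh(Y_S)$$
is continuous. By Sect.~\ref{sss:formal}(i), $\Lambda_S$ is $\QCoh(Y_S)$-linear and commutes with base change. On geometric fibers we recover the adjunction $(\Phi,\Lambda)$ of Sect.~\ref{s:input}.

\begin{cor} \label{c:ff}
The functor $\Phi_S$ is fully faithful.
\end{cor}

\begin{proof}
The unit of the adjunction is an isomorphism on geometric fibers by Theorem~\ref{t:field}. Apply Lemma~\ref{l:fibers}.
\end{proof}

\section{Proof of the theorem for pinned groups} \label{s:proof}

\ssec{Coherence}

\begin{prop} \label{p:coherent}
The functor $\Lambda_S$ sends $\bC_S^c$ to $\Coh_\Nilp(Y_S/S)$.
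\end{prop}

The proof occupies the rest of this subsection.

\sssec{Step 0}

The assertion is \'etale-local, so we may assume that $S$ maps to $S_0$. Then $\bC_S^c$ is the thick subcategory generated by the pullbacks of objects of $\bC_{S_0}^c$. So we may assume that $S=S_0$, and we drop the subscripts.

Let $\CF\in \bC^c$ and $\CM:=\Lambda(\CF)$. Each $\CF_s$ is compact, so each $\CM_s$ is coherent with nilpotent singular support, by Theorem~\ref{t:field}. Since $S_0$ is smooth, every bounded complex has finite Tor-amplitude over it. It remains to show that $\CM$ is bounded and has coherent cohomology sheaves.

\sssec{Step 1}

Using the section $x$ and its coordinate, the object $\CK$ acts on $\bC$ by convolution at $x$. The Satake sheaf $\CS_{\wedge^i\cg}$ acts as the vector bundle $\CE_i$ on $Y$ whose fiber at $\sigma$ is $(\wedge^i\cg_\sigma)_x$. So, by \eqref{e:Koszul}, the functor $\CK\star_x(-)$ has a finite filtration with graded pieces $\CE_i\star(-)[-i]$. In particular, $\CK\star_x\CF$ is compact.

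The counit
$$\Phi\Lambda(\CK\star_x\CF)\to \CK\star_x\CF$$
is an isomorphism on geometric fibers by Sect.~\ref{sss:tempered}, and hence is an isomorphism. A continuous fully faithful functor reflects compactness. So Corollary~\ref{c:ff} shows that $\Lambda(\CK\star_x\CF)$ is \emph{perfect}.

\sssec{Step 2}

Consider the endofunctor
$$\Theta:=\Lambda\circ (\CK\star_x-)\circ \Phi$$
of $\QCoh(Y)$. The map $\delta_1\to \CK$ gives a natural transformation $\on{Id}\to \Theta$. Since $\Lambda$ is $\QCoh(Y)$-linear, its cone has a finite filtration with graded pieces
\begin{equation} \label{e:pieces}
\CE_i\otimes(-)[-i],\qquad i\geq 1.
\end{equation}

The counit $\Phi(\CM)\to \CF$ becomes an isomorphism after applying $\Lambda$. Passing to graded pieces, we see that it also becomes one after applying $\Lambda(\CK\star_x-)$. Thus
$$\Theta(\CM)\simeq \Lambda(\CK\star_x\CF),$$
and this complex is perfect by Step 1. As $Y$ is quasi-compact and quasi-smooth, $\Theta(\CM)$ is bounded and has coherent cohomology sheaves.

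\sssec{Step 3}

Fix $n\in \mathbb Z$. By \eqref{e:pieces}, the cone of $\tau^{\geq n}\CM\to \Theta(\tau^{\geq n}\CM)$ lives in degrees $\geq n+1$. So this map is an isomorphism on $H^n$. By naturality, the composition
$$H^n(\CM)\to H^n(\Theta(\CM))\to H^n(\Theta(\tau^{\geq n}\CM))$$
is an isomorphism.

Hence $H^n(\CM)$ is a direct summand of $H^n(\Theta(\CM))$. It is therefore coherent, and it vanishes for all but finitely many $n$. The t-structure on $\QCoh(Y)$ is non-degenerate, so $\CM$ is bounded.

\qed[Proposition \ref{p:coherent}]

\ssec{Base change on the spectral side}

\begin{prop} \label{p:base change}
Let $\CN,\CM\in \Coh_\Nilp(Y_S/S)$, and let $s:\Spec(K)\to S$ be a geometric point. Then the map
$$\CHom(\CN,\CM)\underset{R}\otimes K\to \CHom(\CN_s,\CM_s)$$
is an isomorphism.
\end{prop}

\begin{rem}
Finite Tor-amplitude alone does not imply such a statement. Take $R=k[\epsilon]/\epsilon^2$ and $A=R[y]/y^2$. The $A$-modules $\CN=A/y$ and $\CM=A/(y-\epsilon)$ are flat over $R$, and
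$$\CHom_A(\CN,\CM)=(R\overset{\epsilon}\to R\overset{\epsilon}\to\cdots)\simeq k.$$
So the left-hand side is $k\otimes_Rk$, which is unbounded below, whereas the right-hand side lives in degrees $\geq 0$.
\end{rem}

\sssec{Proof of Proposition \ref{p:base change}}

For a bounded complex $L$ of $R$-modules put
$$H(L):=\CHom(\CN,\CM\underset{R}\otimes L),$$
and consider the natural map $\beta_L:H(R)\otimes_RL\to H(L)$. We need to show that $\beta_K$ is an isomorphism.

\medskip

Since $\CM$ has finite Tor-amplitude, Sect.~\ref{sss:almost} shows that $H$ commutes with filtered colimits of $R$-modules placed in degree $0$. Let $R'$ be the local ring at the image of $s$, and $\kappa$ its residue field. We obtain:

\begin{itemize}
\item The map $\beta_{R'}$ is an isomorphism, and hence so is $\beta_L$ for every perfect complex $L$ of $R'$-modules;
\item $H(K)\simeq H(\kappa)\otimes_\kappa K$.
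\end{itemize}

By the second point, it suffices to treat $\beta_\kappa$. It also shows, together with Corollary~\ref{c:bounded}, that $H(\kappa)$ lives in degrees $\leq b$ for some $b$.

\medskip

Let $C$ be the Koszul complex on a finite set of generators of the maximal ideal of $R'$, placed in degrees $\leq 0$. Then $\kappa$ is a direct summand of $\kappa\otimes C$, so it suffices to treat $\beta_{\kappa\otimes C}$.

Choose a resolution of $\kappa$ by finite free $R'$-modules, and let $P_n$ be its brutal truncation to degrees $[-n,0]$. Then $\kappa=\colim_n P_n$, and the cone of $P_n\to \kappa$ is $\Omega_n[n+1]$ for a finitely generated $R'$-module $\Omega_n$. Since $P_n\otimes C$ is perfect,
$$H(R)\underset{R}\otimes (\kappa\otimes C)\simeq \colim_n H(P_n\otimes C).$$
Therefore
$$\on{Cone}(\beta_{\kappa\otimes C})\simeq \colim_n H(\Omega_n\otimes C)[n+1].$$

The complex $\Omega_n\otimes C$ is bounded, lives in degrees $\leq 0$, and has cohomology of finite length. So it is a finite extension of objects $\kappa[m]$ with $m\geq 0$. Hence the $n$-th term of the last colimit lives in degrees $\leq b-n-1$, and the colimit vanishes.

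\qed[Proposition \ref{p:base change}]

\ssec{The equivalence over a Noetherian base} \label{ss:Noetherian}

\sssec{}

By Corollary~\ref{c:comp gen} and Proposition~\ref{p:coherent}, we can define
$$\BL_{G,S}:\bC_S\to \IndCoh_\Nilp(Y_S/S)$$
as the ind-extension of $\Lambda_S|_{\bC_S^c}$. It is linear over perfect complexes on $Y_S$, and hence over $\QCoh(Y_S)$. It commutes with pullback along maps of bases, because $\Lambda_S$ does and pullback preserves compactness.

\sssec{}

For a geometric point $s$, consider the functors
$$(\bC_S)_s\xrightarrow{(\BL_{G,S})_s}\IndCoh_\Nilp(Y_S/S)_s\xrightarrow{\ \on{res}\ }\IndCoh_\Nilp(Y_s),$$
where $\on{res}$ is induced by restriction to the fiber. By Theorem~\ref{t:field}, their composition is the equivalence $\BL_G$.

The functor $\on{res}$ sends compact generators to compact objects, and it preserves their mapping complexes by Proposition~\ref{p:base change}. So it is fully faithful. It is essentially surjective, because the composition is. Hence both $\on{res}$ and $(\BL_{G,S})_s$ are equivalences.

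\sssec{}

By construction, $\BL_{G,S}$ preserves compactness. So it has a continuous right adjoint, and this adjoint commutes with base change. The unit and the counit are isomorphisms on all geometric fibers. By Lemma~\ref{l:fibers}, $\BL_{G,S}$ is an equivalence.

\medskip

Since $\bC_S$ commutes with base change, it follows that $\IndCoh_\Nilp(Y_S/S)$ does too. This proves Theorem~\ref{t:main} for pinned groups over Noetherian bases.

\ssec{Removing the Noetherian hypothesis} \label{ss:non-Noetherian}

\sssec{}

Let $S=\Spec(R)$ be any base. Write $R$ as the filtered union of finitely generated subalgebras $R_i$ over which the map to $\fM_\dR$ is defined, and put $S_i=\Spec(R_i)$ and $Y_i=Y_{S_i}$. The spectral action and the functors $\Phi_S$, $\Lambda_S$ are obtained by base change from any $S_i$, and $\bC_S^c=\colim_i\bC^c_{S_i}$. So it suffices to prove:

\begin{lem}
The functor $\colim_i\Coh_\Nilp(Y_i/S_i)\to \Coh_\Nilp(Y_S/S)$ is an equivalence.
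\end{lem}

\begin{proof}
We first ignore the condition on singular support. This part is the usual limit argument for relatively perfect complexes (cf. \cite[Sect.~2.2]{Li}). Full faithfulness follows from Sect.~\ref{sss:almost}, since for $\CM\in \Coh(Y_i/S_i)$ the objects $\CM\otimes_{R_i}R_{i'}$ are uniformly bounded.

Mapping spaces between complexes in a fixed range of degrees are uniformly truncated. So a descent datum along a smooth affine atlas is a finite amount of data, and essential surjectivity reduces to the case where $Y_S$ is replaced by an affine derived scheme $\Spec(A)$, quasi-smooth over $R$. Embed it into an affine space $\Spec(R[\underline{y}])$. Then $A$ is perfect over $R[\underline{y}]$. So is any almost perfect $A$-module of finite Tor-amplitude over $R$. This perfect complex is defined over some $R_i$. Its $A$-module structure is again a finite amount of data, for the same reason, and so is defined over some larger $R_{i'}$.

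\medskip

Now let $\CM\in \Coh(Y_i/S_i)$ be an object whose pullback lies in $\Coh_\Nilp(Y_S/S)$. Let $E\subset S_i$ be the set of points over which the fiber of $\CM$ has nilpotent singular support. This condition is unaffected by field extensions, so $E$ contains the image of $S$.

Let $\fp\in E$. By Sect.~\ref{ss:Noetherian} over the field $\kappa(\fp)$, the fiber of $\CM$ at $\fp$ is isomorphic to $\Lambda(\CF)$ with $\CF$ compact. Both $\CF$ and this isomorphism are defined over $(R_i/\fp)[f^{-1}]$ for some $f\notin \fp$. By Proposition~\ref{p:coherent}, the spectrum of this ring lies in $E$. Thus $E$ is open in the constructible topology.

The images of the $S_{i'}$ in $S_i$ are constructible, and their intersection is the image of $S$. The constructible topology is compact, so one of these images lies in $E$. For this $i'$, the pullback of $\CM$ belongs to $\Coh_\Nilp(Y_{i'}/S_{i'})$.
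\end{proof}

\section{Inner forms and Hecke eigensheaves} \label{s:inner}

\ssec{Proof of Theorem \ref{t:main} in general} \label{ss:inner}

\sssec{}

Let $G$ be any reductive group scheme, and let $G_0$, $Q$, $Z$ and $\fG$ be as in Sect.~\ref{sss:twist}. The groups $G$ and $G_0$ have the same dual. Both $Z$ and $\fG$ are \'etale over $S$, so they are determined by their restrictions to $S_\red$. Write $\bC_S$ for the automorphic category of $G_0$.

\sssec{}

A lift $\widetilde Q$ of $Q$ induces a $G_0$-torsor whose automorphism group is $G$. It therefore identifies $G_0$-bundles with $G$-bundles, by $E\mapsto \on{Isom}(\widetilde Q,E)$, compatibly with Hecke correspondences. We obtain a map
$$\fG\underset{S}\times \Bun^\omega_{G_0}\to \Bun^\omega_G.$$
It is a gerbe, banded by the diagonal copy of $Z$ acting on $\widetilde Q$ and on $E$. So pullback identifies $\Dmod(\Bun_G^\omega/S)$ with the direct summand of
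$$\bC_S\underset{R}\otimes \QCoh(\fG)$$
on which the diagonal copy of $Z$ acts trivially. In particular, its Hecke action factors through $\QCoh(Y_S)$.

\sssec{}

We claim that, \'etale-locally on $S$, the group $Z$ acts by $\alpha$ on $\CO_{Y_{S,\alpha}}\star \bC_S$. It suffices to check this over $S_0$. There we have to show that the isotypic components of $\CO_{Y_{S,\alpha}}\star\CF$ for characters other than $\alpha$ vanish. This holds on geometric fibers by Sect.~\ref{ss:center}, and so it holds by Lemma~\ref{l:fibers}.

\medskip

Therefore the equivalence
$$\BL_{G_0,S}\otimes \on{Id}:\bC_S\underset{R}\otimes \QCoh(\fG)\to \IndCoh_\Nilp(Y_S/S)\underset{R}\otimes \QCoh(\fG)$$
carries $\Dmod(\Bun_G^\omega/S)$ onto the summand on which the inertia of $\fG$ acts by $\alpha^{-1}$ over $Y_{S,\alpha}$. This summand is $\IndCoh_\Nilp(\LS_\cG/S)_\fG$. We define $\BL_{G,S}$ as the resulting equivalence. Properties (a)--(c) are inherited from $G_0$.

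\qed[Theorem \ref{t:main}]

\ssec{Proofs of the corollaries}

\sssec{Proof of Corollary \ref{c:total}}

The prestack $S_\dR$ is the colimit of the classical affine schemes $S'$ of finite type over $k$ that map to it (\cite[Sect.~1.3]{GRo1}). Hence
$$\Dmod(\Bun_G^\omega)\simeq \lim_{S'\to S_\dR}\Dmod(\Bun_G^\omega/S').$$
By Theorem~\ref{t:main}(b,c), the equivalences $\BL_{G,S'}$ are functorial in $S'\to S_\dR$. Pass to the limit.

\qed[Corollary \ref{c:total}]

\sssec{Proof of Corollary \ref{c:eigen}}

Suppose first that $G$ is pinned. The irreducible locus is open, so $\sigma$ is pulled back from a fiberwise irreducible section over a Noetherian base. We may therefore assume that $S$ is Noetherian.

The adjunction $(\Phi_S,\Lambda_S)$ is $\QCoh(Y_S)$-linear. Its base change along $\sigma$ is an adjunction
$$\QCoh(S)\rightleftarrows \on{Hecke}_\sigma.$$
On a geometric fiber this is an equivalence. Indeed, over irreducible local systems the global nilpotent cone is the zero section, so $\IndCoh_\Nilp$ and $\QCoh$ agree there (\cite[Sect.~13.3]{AG}). By Lemma~\ref{l:fibers}, the adjunction is an equivalence over $S$.

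\medskip

For general $G$, tensor with $\QCoh(\fG)$ and take the direct summand of Sect.~\ref{ss:inner}. This gives the first assertion of (a). Over a field, a $k$-form of the eigensheaf is then a line bundle on $\fG$ of weight $\alpha^{-1}$. Such a line bundle exists exactly when $\alpha(\fG)=0$.

\medskip

In the situation of (b), $\sigma$ defines compatible sections $\sigma_{S'}$ for all $S'\to S_\dR$. An eigen-D-module on the total space is a compatible family of objects of the categories $\on{Hecke}_{\sigma_{S'}}$. By (a), these families form the category $\lim_{S'}\QCoh(S')=\Dmod(S)$.

\qed[Corollary \ref{c:eigen}]

\sssec{An example} \label{sss:example}

Take $S=\Spec(\mathbb R)$ and $G=SU_2$. Then $\cG=PGL_2$ and $Z=\mu_2$, and $\fG$ represents the class of the quaternion algebra $\mathbb H$. Let $X$ be the elliptic curve $y^2=x^3-x$. Its canonical bundle is trivial, so $\Bun_G^\omega\simeq \Bun_G$.

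Multiplication by $2$ on $X$ is a torsor for the constant group $(\mathbb Z/2)^2$. Let $\sigma$ be the local system induced from it by the embedding $(\mathbb Z/2)^2\to PGL_2(\mathbb R)$ given by
$$\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
These matrices have no common eigenline, so $\sigma$ is geometrically irreducible. They anticommute, so $\sigma$ has non-trivial degree. By Corollary~\ref{c:eigen},
$$\on{Hecke}_\sigma\simeq \mathbb H\text{-}\!\on{mod}.$$
A $\QCoh(\LS_\cG)$-linear equivalence with the untwisted spectral category would give real vector spaces instead. So no such equivalence exists.

\end{document}
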